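\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assume}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Sharp Regression Bounds with Interval-valued Covariates:\\ Convexity and Computational Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines when the sharp bounds on best linear predictor coefficients with interval-valued or missing data can be computed efficiently, a problem that goes back to Horowitz, Manski, Ponomareva and Stoye (2003). With one interval-valued regressor and any number of controls, we obtain the bounds on its coefficient from two convex least squares problems. They are computable in polynomial time, and we give conditions under which their sample analogues are asymptotically normal with the usual sandwich variance. The bounds on every other coefficient admit a fully polynomial approximation scheme, although computing them exactly is NP-hard. With two interval-valued variables, approximation to within a fixed additive constant is NP-hard, even for well-conditioned data. When the total number of regressors is fixed, every case is solvable in polynomial time.
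\end{abstract}

\section{Introduction}

Economic variables are often recorded only as intervals. Surveys report income in brackets, experiments locate a discount rate between two offered values, and a missing answer is known only to lie in its logical range (Manski and Tamer, 2002; Molinari, 2020). If nothing is assumed about the position of a variable within its interval, a regression coefficient is identified only up to bounds. Horowitz et al.\ (2003) formulated the computation of the sharp bounds as a nonconvex optimization problem. For an interval-valued outcome with exactly observed regressors, the solution is available in closed form (Stoye, 2007; Beresteanu and Molinari, 2008). Stoye describes the general problem as intractable. To our knowledge, neither a polynomial-time algorithm nor a hardness theorem has been available even for a single interval-valued regressor with controls.

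Three difficulties arise. First, an interval-valued regressor enters the matrix that least squares inverts, and the identified set need not be convex. Second, the unknown is a conditional distribution on each interval, so the extremal choice may spread mass over several points. Third, applications involve many controls, which rules out a search over the parameter space.

Our approach rests on an elementary observation. After the controls are partialled out, the residual sum of squares is a parabola in the slope, so it returns to its value at zero at exactly twice the least squares slope. Bounds on the slope therefore follow from the smallest and largest residual sums of squares, and both are values of convex problems in which each interval is handled as a whole set. The same observation shows that the identified set becomes a union of two convex sets once each of its points is joined to the regression that omits the interval-valued regressor. We turn this structure into algorithms and prove matching hardness results. Table \ref{tab} gives the resulting classification.

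\begin{table}[h]
\centering\small
\caption{Complexity of sharp bounds when the number of controls is unrestricted}\label{tab}
\begin{tabular}{lll}
\toprule
Interval-valued variables & Coefficient & Complexity\\
\midrule
Outcome only & any & closed form (known)\\
One regressor & its own & polynomial time (Theorem \ref{alg})\\
One regressor & any other & approximation scheme (Theorem \ref{alg}),\\
 & & exact value NP-hard (Theorem \ref{weak})\\
Outcome and one regressor & either kind & NP-hard within a constant (Theorem \ref{two})\\
Two regressors & either kind & NP-hard within a constant (Theorem \ref{two})\\
\bottomrule
\end{tabular}
\end{table}

Three lines of work are closest to ours. First, Beresteanu, Molchanov and Molinari (2011) use support functions of random sets to test, by a convex program, whether a given coefficient vector belongs to the identified set. A bound on one coefficient still requires a search over all the others. Fankhauser and Peled (2026) extend this method to conditional moment models, which define a different identified set. We remove the search when one regressor is interval-valued, and show that it cannot be carried out efficiently with two interval-valued variables unless P $=$ NP.

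Second, several papers approximate the bounds. Schollmeyer (2021) gives easily computed bounds for simple regression with an interval-valued covariate. Dunias (2026) proves finite-sample Hausdorff bounds for the exact empirical set. He explores that set with Hadamard designs and notes that their error is not well controlled in general. Our algorithms reach any prescribed accuracy.

Third, the interval computation literature assigns a single unknown value to each observation. In that model the largest sample variance is already NP-hard to compute (Ferson et al., 2005), and elementary questions about least squares are intractable when all variables may be intervals (\v{C}ern\'y, Antoch and Hlad\'ik, 2013). The hardness of the variance disappears in the identification problem, where mass may be split within an interval. Our reductions allow such splitting and use only one or two interval-valued variables.

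Section 2 defines the problem. Section 3 develops the structure of the bounds with one interval-valued regressor, and Section 4 gives the complexity results. Section 5 concludes. The assumptions, algorithms and proofs are collected in Appendices A, B and C.

\section{Best linear prediction with interval-valued data}

\subsection{Sharp bounds}

Let $Y$ be an outcome and $Z\in\R^p$ a vector of regressors. We observe $O$, a list of lower and upper endpoints for the coordinates of $(Y,Z)$. A variable is \emph{interval-valued} if its endpoints differ with positive probability, and \emph{exact} otherwise. A \emph{completion} is any random vector $(Y,Z)$ that is defined jointly with $O$ and lies between the endpoints almost surely. The sharp identified set and its support function are
\begin{equation}
\Theta=\big\{(\E ZZ')^{-1}\E ZY:\ (Y,Z)\text{ is a completion}\big\},\qquad h(q)=\sup_{\theta\in\Theta}q'\theta .
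\end{equation}
The sharp bounds on $q'\theta$ are $-h(-q)$ and $h(q)$. It is therefore enough to study upper bounds. Throughout we maintain Assumption \ref{a1} of Appendix A, which excludes collinear completions.

In computational statements the law of $O$ has finitely many atoms, called \emph{cells}, as an empirical distribution does. The endpoints, the cell probabilities and $q$ are rational, and running time is measured in their total binary length.

\subsection{Special cases}

{\bf Case 1.} Only $Y$ is interval-valued, with midpoint $C_Y$ and radius $R_Y$. Then $q'\theta=\E z_qY$ with $z_q=q'(\E ZZ')^{-1}Z$. This gives the known formula $h(q)=\E z_qC_Y+\E|z_q|R_Y$.

\medskip\noindent
{\bf Case 2.} Only one regressor is interval-valued. Write $Z=(X,W')'$ and $\theta=(\beta,\gamma')'$, where $X\in[L,U]$, and put $C=(L+U)/2$ and $R=(U-L)/2$. Let $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ be the inner product and norm of $L^2$. Define
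\[
\Gamma X=(\E WW')^{-1}\E WX,\qquad \Pi X=W'\Gamma X,\qquad MX=X-\Pi X .
\]
The regression that omits $X$ has coefficient vector $\theta_0=(0,\gamma_0')'$, where $\gamma_0=\Gamma Y$. By the Frisch--Waugh--Lovell theorem, a completion $X$ gives the vector $\theta(X)$ with components
\begin{equation}\label{fwl}
\beta(X)=\frac{\ip{X}{MY}}{\|MX\|^2},\qquad \gamma(X)=\gamma_0-\beta(X)\,\Gamma X .
\end{equation}

\medskip\noindent
{\bf Case 3.} At least two variables are interval-valued. The smallest examples involve the outcome and one regressor, or two regressors.

\section{Properties of the bounds with one interval-valued regressor}

This section concerns Case 2. The law of $O$ need not be discrete.

\subsection{The coefficient on the interval-valued regressor}

Let $\bar\beta=\sup_X\beta(X)$ and $S_0=\|MY\|^2$. For $t\in\R$ define
\begin{equation}\label{Spm}
S_\pm(t)=\min_\gamma\ \E\big(|Y-tC-W'\gamma|\pm|t|R\big)_+^2 .
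\end{equation}
The integrand of $S_-$ is the squared distance from $Y-W'\gamma$ to the nearest point of the interval $t[L,U]$. The integrand of $S_+$ uses the farthest point. Both problems are convex in $\gamma$. Best-case and worst-case residuals of this kind are familiar from robust and interval least squares (El Ghaoui and Lebret, 1997; Hlad\'ik and \v{C}ern\'y, 2017). Our first theorem shows that they determine the coefficient bounds.

\begin{thm}\label{formula}
For $b>0$, we have $\bar\beta\ge b$ if and only if $S_-(2b)\le S_0$. For $b<0$, we have $\bar\beta\le b$ if and only if $S_+(2b)\le S_0$. Consequently,
\[
\bar\beta=\tfrac12\max\{t\ge0:S_-(t)\le S_0\}+\tfrac12\min\{t\le0:S_+(t)\le S_0\}.
\]
\end{thm}

At most one of the two terms is nonzero. The lower bound follows by changing the sign of $Y$.

When $\bar\beta\ne0$, the proof also gives an extremal completion $X^*$. Put $t^*=2\bar\beta$. If $\bar\beta>0$, let $\gamma^*$ attain $S_-(t^*)$ and let $t^*X^*$ be the point of $t^*[L,U]$ nearest to $Y-W'\gamma^*$. If $\bar\beta<0$, let $\gamma^*$ attain $S_+(t^*)$ and take the farthest point, with suitable randomization at ties.

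\subsection{The remaining coefficients}

Let $\cX$ be the convex set of functions $x$ of $O$ with $L\le x\le U$. Define
\begin{equation}\label{K}
K_\pm=\big\{(b,\ \gamma_0-\Gamma v):\ \pm b\ge0,\ v\in b\cX,\ \|Mv\|^2\le\ip{v}{MY}\big\}.
\end{equation}

\begin{thm}\label{star}
The sets $K_+$ and $K_-$ are convex, and
\[
K_+\cup K_-=\{\theta_0+\lambda(\theta-\theta_0):\ \theta\in\Theta,\ 0\le\lambda\le1\}.
\]
\end{thm}

Write $\Delta(q)=h(q)-q'\theta_0$ for the largest change in $q'\theta$ that including $X$ can produce. By Theorem \ref{star}, whenever $\Delta(q)\ge0$, the bound $h(q)$ is the larger of the values of two convex programs. The case $\Delta(q)<0$ occurs when including $X$ lowers $q'\theta$ under every completion. Section 4 shows that this case is harder.

\subsection{Asymptotic normality}

Let $\hat\beta_T$ be the sharp upper bound on $\beta$ under the empirical law of $T$ observations.

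\begin{thm}\label{clt}
Under Assumptions \ref{a1} and \ref{a2}, with $\varepsilon=M(Y-\bar\beta X^*)$,
\[
\sqrt T(\hat\beta_T-\bar\beta)\stackrel{d}{\rightarrow}
N\Big(0,\ \frac{\E[(MX^*)^2\varepsilon^2]}{\|MX^*\|^4}\Big).
\]
\end{thm}

This is the heteroskedasticity-robust variance of least squares at the extremal completion. Estimating that completion has no first-order cost. When $\bar\beta>0$, the result needs no continuity of the distribution of the data, so it covers discrete brackets and dummy controls.

\section{Complexity in growing and fixed dimensions}

In Theorems \ref{alg}--\ref{two}, the number of regressors is part of the input.

\begin{thm}\label{alg}
In Case 2 the following hold.

(i) The bound $\bar\beta$ can be computed to within $2^{-m}$ in time polynomial in $m$ and the input length.

(ii) Whether $\Delta(q)\ge0$ can be decided in polynomial time. If it is, $h(q)$ can be computed to within $2^{-m}$ in time polynomial in $m$ and the input length.

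(iii) If $\Delta(q)<0$, then for rational $\epsilon\in(0,1]$ a number between $|\Delta(q)|$ and $(1+\epsilon)|\Delta(q)|$ can be computed in time polynomial in $1/\epsilon$ and the input length.
\end{thm}

The algorithms solve only convex quadratic programs. The next theorem shows that $1/\epsilon$ in part (iii) cannot be replaced by $\log(1/\epsilon)$ unless P $=$ NP.

\begin{thm}\label{weak}
In Case 2, given rationals $z_1<z_2$, it is NP-hard to distinguish whether the sharp upper bound on the coefficient of an exact regressor is at most $z_1$ or at least $z_2$. This holds for regressions with an intercept.
\end{thm}

The gap $z_2-z_1$ in the proof is exponentially small. A second interval-valued variable makes the problem hard at a fixed accuracy.

\begin{thm}\label{two}
There is an absolute constant $c>0$ with the following property. Suppose that either (a) the outcome and one regressor, or (b) two regressors, are the only interval-valued variables. Then it is NP-hard to distinguish whether the sharp upper bound on a given coefficient is at least $c$ or at most $-c$. This holds both for the coefficient of an interval-valued regressor and for that of an exact regressor.

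It remains true when the regression has an intercept, the outcome and the interval-valued regressors lie in $[-1,1]$, every nondegenerate interval equals $[-1,1]$, and the eigenvalues of $\E ZZ'$ lie in $[c,1/c]$ for every completion.
\end{thm}

Thus missing values in two bounded variables make it NP-hard to decide whether the data identify a coefficient as negative. Near-collinearity plays no role. The number of controls does, as the last theorem shows.

\begin{thm}\label{fixed}
Fix $p$, and allow every variable to be interval-valued. Given a rational $z$, one can decide in polynomial time whether $h(q)\ge z$.
\end{thm}

\begin{remark}
When $\Delta(q)>0$, the proof of Theorem \ref{star} shows that $h(q)$ is reached without randomizing within cells. For such $q$, Theorem \ref{alg} therefore also computes the exact bound in the model with one unknown value per observation.
\end{remark}

\section{Conclusion}

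With many controls, sharp regression bounds can be approximated efficiently when one variable is interval-valued, and cannot be when two are, unless P $=$ NP. For the coefficient on a single interval-valued regressor, the bounds follow from convex least squares and permit standard inference.

The hardness results describe the worst case, and particular designs with several interval-valued variables may still be tractable. The exponent in Theorem \ref{fixed} grows with $p$, so that result is not a practical algorithm. Inference on the other coefficients, and inference with a growing number of controls, are left for future work.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Basu, S., Pollack, R. and Roy, M.-F. (2006). \emph{Algorithms in Real Algebraic Geometry}, 2nd ed. Springer.

Beresteanu, A., Molchanov, I. and Molinari, F. (2011). Sharp identification regions in models with convex moment predictions. \emph{Econometrica} 79, 1785--1821.

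Beresteanu, A. and Molinari, F. (2008). Asymptotic properties for a class of partially identified models. \emph{Econometrica} 76, 763--814.

Berman, P. and Karpinski, M. (1999). On some tighter inapproximability results. \emph{Proceedings of ICALP}, 200--209.

Bhatia, R. and Davis, C. (2000). A better bound on the variance. \emph{American Mathematical Monthly} 107, 353--357.

\v{C}ern\'y, M., Antoch, J. and Hlad\'ik, M. (2013). On the possibilistic approach to linear regression models involving uncertain, indeterminate or interval data. \emph{Information Sciences} 244, 26--47.

Dunias, H. (2026). Finite-sample Hausdorff bounds and Hadamard sensitivity for regressions with MNAR covariates. arXiv:2609.17456.

El Ghaoui, L. and Lebret, H. (1997). Robust solutions to least-squares problems with uncertain data. \emph{SIAM Journal on Matrix Analysis and Applications} 18, 1035--1064.

Fankhauser, M. and Peled, G. (2026). Sharp identification for regressions with interval-observed and missing covariates. arXiv:2611.03345.

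Ferson, S., Ginzburg, L., Kreinovich, V., Longpr\'e, L. and Aviles, M. (2005). Exact bounds on finite populations of interval data. \emph{Reliable Computing} 11, 207--233.

Hlad\'ik, M. and \v{C}ern\'y, M. (2017). Two optimization problems in linear regression with interval data. \emph{Optimization} 66, 331--349.

Horowitz, J. L., Manski, C. F., Ponomareva, M. and Stoye, J. (2003). Computation of bounds on population parameters when the data are incomplete. \emph{Reliable Computing} 9, 419--440.

Karp, R. M. (1972). Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 85--103. Plenum.

Kozlov, M. K., Tarasov, S. P. and Khachiyan, L. G. (1980). The polynomial solvability of convex quadratic programming. \emph{USSR Computational Mathematics and Mathematical Physics} 20(5), 223--228.

Manski, C. F. and Tamer, E. (2002). Inference on regressions with interval data on a regressor or outcome. \emph{Econometrica} 70, 519--546.

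Matsui, T. (1996). NP-hardness of linear multiplicative programming and related problems. \emph{Journal of Global Optimization} 9, 113--119.

Molinari, F. (2020). Microeconometrics with partial identification. \emph{Handbook of Econometrics} 7A. arXiv:2004.11751.

Pardalos, P. M. and Vavasis, S. A. (1991). Quadratic programming with one negative eigenvalue is NP-hard. \emph{Journal of Global Optimization} 1, 15--22.

Rockafellar, R. T. and Wets, R. J.-B. (1982). On the interchange of subdifferentiation and conditional expectation for convex functionals. \emph{Stochastics} 7, 173--182.

Schollmeyer, G. (2021). Computing simple bounds for regression estimates for linear regression with interval-valued covariates. \emph{Proceedings of Machine Learning Research} 147, 273--279.

Stoye, J. (2007). Bounds on generalized linear predictors with incomplete outcome data. \emph{Reliable Computing} 13, 293--302.

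van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\par}

\appendix
\section{Assumptions and cited results}

\begin{assume}\label{a1}
All endpoints have finite second moments, and there is $\kappa>0$ such that $\E ZZ'\succeq\kappa I$ for every completion.
\end{assume}

\begin{assume}\label{a2}
The observations are i.i.d.\ with finite fourth moments, $p$ is fixed, and $\bar\beta\ne0$. If $\bar\beta<0$, then also $P(R>0,\ Y-t^*C-W'\gamma^*=0)=0$.
\end{assume}

The algorithms do not need to know $\kappa$. Since second moments are bounded over completions, Assumption \ref{a1} in Case 2 is equivalent to $\E WW'$ being nonsingular and
\[
\inf_X\|MX\|^2=\min_\gamma\E\big(|C-W'\gamma|-R\big)_+^2>0 .
\]
The last condition in Assumption \ref{a2} says that the farthest point is almost surely unique.

We use the following published results.

(F1) A convex quadratic program with rational data and linear constraints can be solved exactly, or found infeasible or unbounded, in polynomial time. A finite optimal value is attained and has polynomial binary length (Kozlov, Tarasov and Khachiyan, 1980).

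(F2) Given positive integers $w_0,\dots,w_m$, deciding whether $\sum_{j\ge1}w_jb_j=w_0$ for some $b\in\{0,1\}^m$ is NP-hard (Karp, 1972).

(F3) There is $\epsilon_0\in(0,1/2]$ for which the following is NP-hard. Given a 3-regular graph on $n$ vertices and a rational $k\in[0,3n/2]$, distinguish whether its maximum cut is at least $k+\epsilon_0n$ or at most $k-\epsilon_0n$ (Berman and Karpinski, 1999).

(F4) In a fixed number of real variables, the realizable sign patterns of a family of rational polynomials can be listed, and a prenex first-order sentence in those polynomials can be decided, in time polynomial in the number of polynomials, their degrees and the length of the input (Basu, Pollack and Roy, 2006, Chapters 13--14).

(F5) A class of square-integrable functions indexed by a bounded Euclidean set, and Lipschitz in the index with a square-integrable constant, is Donsker (van der Vaart, 1998, Example 19.7).

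(F6) For a convex integrand on $\R^d$ that is integrable at every point, each subgradient of its expectation is the expectation of a measurable selection of its subgradients (Rockafellar and Wets, 1982).

\section{Algorithms}

We first reduce completions to their conditional means. For $x\in\cX$ let
\[
\bar v(x)=\|Mx\|^2+\E(U-x)(x-L)=\E[(L+U)x-LU]-\|\Pi x\|^2 .
\]
The second expression shows that $\bar v$ is concave.

\begin{lem}\label{mom}
As $X$ ranges over completions, the pair $(\E[X|O],\|MX\|^2)$ ranges over all $(x,v)$ with $x\in\cX$ and $\|Mx\|^2\le v\le\bar v(x)$. For such a completion,
\begin{equation}\label{ray}
\theta(X)-\theta_0=\frac{\ip{x}{MY}}{v}\begin{pmatrix}1\\-\Gamma x\end{pmatrix}.
\end{equation}
\end{lem}

\begin{proof}
Let $x=\E[X|O]$. Since $Y$ and $W$ are functions of $O$, we have $\Gamma X=\Gamma x$, $\ip{X}{MY}=\ip{x}{MY}$ and $\|MX\|^2=\|Mx\|^2+\E\operatorname{Var}(X|O)$. Together with \eqref{fwl} this gives \eqref{ray}.

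Taking conditional expectations in $(U-X)(X-L)\ge0$ gives $\operatorname{Var}(X|O)\le(U-x)(x-L)$, the inequality of Bhatia and Davis (2000). Equality holds for the conditional law on $\{L,U\}$ with mean $x$. Mixing this law with the point mass at $x$ gives every intermediate value of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
Here $\cX$ is a finite-dimensional box. Write $q=(q_0,q_1')'$ and define the affine functions $a(x)=\ip{x}{MY}$ and $\ell(x)=q_0-q_1'\Gamma x$. By Lemma \ref{mom},
\begin{equation}\label{Delta}
\Delta(q)=\max\big\{a(x)\ell(x)/v:\ x\in\cX,\ \|Mx\|^2\le v\le\bar v(x)\big\}.
\end{equation}
The ranges of $a$ and $\ell$ over the box are explicit. By (F1) we can compute $\min_{\cX}\|Mx\|^2>0$ and $\max_{\cX}\bar v$. These numbers supply starting brackets of polynomial binary length for all the bisections below.

(i) The sign of $\bar\beta$ is that of $\max_{\cX}a$. Each value $S_\pm(t)$ is the minimum of $\E r^2$ over $(\gamma,r)$ subject to
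\[
r\ge0,\qquad r\ge|Y-tC-W'\gamma|\pm|t|R
\]
in every cell. This is a convex quadratic program. Bisection with the tests of Theorem \ref{formula} proves (i).

(ii) The box is connected. Hence $\Delta(q)<0$ exactly when one of $a,\ell$ is positive throughout $\cX$ and the other is negative throughout $\cX$, which can be read from their ranges.

For $z>0$, Theorem \ref{star} shows that $\Delta(q)\ge z$ exactly when, for at least one choice of sign,
\[
\min\big\{\|Mv\|^2-\ip{v}{MY}:\ \pm b\ge0,\ v\in b\cX,\ q_0b-q_1'\Gamma v\ge z\big\}\le0 .
\]
For a fixed sign of $b$ the constraints are linear in $(b,v)$. The objective is convex and at least $-S_0/4$. So (F1) and bisection prove (ii).

(iii) Now $A=|a|$ and $B=|\ell|$ are positive affine functions, with ranges $[A_-,A_+]$ and $[B_-,B_+]$. By \eqref{Delta}, $|\Delta(q)|=\min_{\cX}AB/\bar v$. For $\lambda>0$ put
\[
g(\lambda)=\min_{x\in\cX}\frac{(\lambda A(x)+B(x))^2}{4\lambda\bar v(x)} .
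\]
The arithmetic--geometric mean inequality gives $g(\lambda)\ge|\Delta(q)|$. Let $x^*$ minimize $AB/\bar v$, and put $\lambda^*=B(x^*)/A(x^*)\in[B_-/A_+,B_+/A_-]$. If $1\le\lambda/\lambda^*\le1+\eta$, evaluation at $x^*$ gives
\[
g(\lambda)\le\frac{(2+\eta)^2}{4(1+\eta)}|\Delta(q)|\le\Big(1+\frac{\eta^2}4\Big)|\Delta(q)| .
\]
Choose a rational $\eta\in[\sqrt\epsilon/2,\sqrt\epsilon]$ and cover the range of $\lambda^*$ by a geometric grid of ratio $1+\eta$. The grid has $O(1+\epsilon^{-1/2}\log(A_+B_+/(A_-B_-)))$ points.

For $z>0$, we have $g(\lambda)\le z$ exactly when
\[
\min_{x\in\cX}\big\{(\lambda A(x)+B(x))^2-4\lambda z\,\bar v(x)\big\}\le0 .
\]
This quadratic program is convex because $\bar v$ is concave. At each grid point, bisection finds a number in $[g(\lambda),(1+\epsilon/2)g(\lambda)]$. Return the smallest of these numbers. Since $(1+\epsilon/4)(1+\epsilon/2)\le1+\epsilon$, it has the required accuracy.
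\end{proof}

\section{Proofs of the remaining results}

For a completion $X$ let $S_X(t)=\|M(Y-tX)\|^2$. Expanding the square and using \eqref{fwl} gives
\begin{equation}\label{parab}
S_X(t)-S_0=\|MX\|^2\;t\,\big(t-2\beta(X)\big).
\end{equation}

\begin{lem}\label{env}
For every $t$, $S_-(t)=\min_XS_X(t)$ and $S_+(t)=\max_XS_X(t)$. For any minimizer $\gamma$ in \eqref{Spm}, the extremum is attained by a completion for which $Y-tX-W'\gamma$ is orthogonal to $W$ and has square equal to the integrand in \eqref{Spm}.
\end{lem}

\begin{proof}
The case $t=0$ is immediate, so let $t\ne0$. The minima in \eqref{Spm} exist because the objectives are continuous and coercive. For every $X$ and $\gamma$, the quantity $(Y-tX-W'\gamma)^2$ lies between the two integrands. Hence $S_-(t)\le S_X(t)\le S_+(t)$.

Let $\gamma$ attain $S_-(t)$, and let $tX$ be the point of $t[L,U]$ nearest to $Y-W'\gamma$. Then $S_X(t)\le\|Y-tX-W'\gamma\|^2=S_-(t)$. Equality must hold, so the residual is orthogonal to $W$.

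Let $\gamma$ attain $S_+(t)$, and put $e=Y-tC-W'\gamma$. By (F6) there is a function $\sigma$ of $O$, with $|\sigma|\le1$ and $\sigma=\sgn e$ on $\{e\ne0\}$, such that
\[
\E\big[W(|e|+|t|R)\sigma\big]=0 .
\]
Draw $\xi\in\{-1,1\}$ with $\E[\xi|O]=\sigma$, and set $X=C-\sgn(t)R\xi$. Then $Y-tX-W'\gamma=\xi(|e|+|t|R)$, which is orthogonal to $W$. Therefore $S_X(t)=\E(|e|+|t|R)^2=S_+(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Assumption \ref{a1} makes $\bar\beta$ finite. The functions $\sqrt{S_X}$ share the Lipschitz constant $\||C|+R\|$, so $S_\pm$ are continuous by Lemma \ref{env}.

Let $b>0$. By \eqref{parab} and Lemma \ref{env}, $S_-(2b)\le S_0$ exactly when some completion has $\beta(X)\ge b$. This holds for $b<\bar\beta$ and fails for $b>\bar\beta$. If $\bar\beta>0$, continuity gives $S_-(2\bar\beta)=S_0$. This proves the first equivalence.

Let $b<0$. In the same way, $S_+(2b)\le S_0$ exactly when every completion has $\beta(X)\le b$. This is the second equivalence. If $\bar\beta<0$, continuity gives $S_+(2\bar\beta)=S_0$.

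The displayed formula follows because $S_\pm(0)=S_0$. If $\bar\beta\ne0$, the completion $X^*$ given by Lemma \ref{env} at $t^*=2\bar\beta$ has $S_{X^*}(t^*)=S_0$. So $\beta(X^*)=\bar\beta$ by \eqref{parab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
For $b\ge0$, the condition $v\in b\cX$ reads $bL\le v\le bU$. For $b\le0$ the inequalities are reversed. The last constraint in \eqref{K} is convex. Each of $K_\pm$ is therefore an affine image of a convex set.

The value $b=0$ gives only $\theta_0$. For $b\ne0$ and $v=bx$, the last constraint is $b^2\le b\beta(x)$, that is, $b=\lambda\beta(x)$ with $0<\lambda\le1$. By \eqref{fwl}, the corresponding point is $\theta_0+\lambda(\theta(x)-\theta_0)$. Hence $K_+\cup K_-$ is the union of the segments from $\theta_0$ to $\theta(x)$ over $x\in\cX$.

Each $\theta(x)$ belongs to $\Theta$. Conversely, by \eqref{ray}, each $\theta(X)\in\Theta$ lies on the segment from $\theta_0$ to $\theta(\E[X|O])$.
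\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
Let $S=S_-$ if $\bar\beta>0$ and $S=S_+$ otherwise, and let $f_{t,\gamma}$ be its integrand. Write $P_T$ for the empirical law, and use hats for empirical quantities. Under Assumption \ref{a2}, $X^*$ is a function of $O$.

\emph{Step 1: the derivative of $S$.} For $t$ of fixed sign, $\sqrt{f_{t,\gamma}}$ is nonnegative and jointly convex in $(t,\gamma)$. So $S$ is convex near $t^*$.

If $\bar\beta>0$, then $S\le S_{X^*}$ with equality at $t^*$. If $\bar\beta<0$, then $S(t)\le\E f_{t,\gamma^*}$ with equality at $t^*$. In the latter case the farthest point is almost surely unique. By dominated convergence, the majorant then has derivative
\[
-2\E\big[X^*(Y-t^*X^*-W'\gamma^*)\big]=S_{X^*}'(t^*)
\]
at $t^*$. A convex function touched from above by a differentiable function has the same derivative at the point of contact. In both cases \eqref{parab} gives
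\[
S(t^*)=S_0,\qquad S'(t^*)=t^*\|MX^*\|^2 .
\]

\emph{Step 2: an expansion of $\hat S$.} All minimizers of $\E f_{t^*,\gamma}$ give the same function $f^*$ almost surely. Otherwise, convexity of $\sqrt f$ and strict convexity of the square would make their midpoint strictly better. By Lemma \ref{env}, $f^*=(MY-t^*MX^*)^2$.

Let $t_T\to t^*$, and let $\gamma_T$ and $\hat\gamma_T$ be population and empirical minimizers at $t_T$. Since $\sqrt{f_{t,\gamma}}\ge|W'\gamma|-|Y-tC|-|t|R$, they lie in a fixed compact set with probability tending to one. On compact sets the class $\{f_{t,\gamma}\}$ is Donsker by (F5). Uniform convergence then implies that both minimizers approach the set of minimizers at $t^*$. Hence $f_{t_T,\gamma_T}$ and $f_{t_T,\hat\gamma_T}$ converge to $f^*$ in $L^2(P)$, the latter in probability. Moreover,
\[
(P_T-P)f_{t_T,\hat\gamma_T}\le\hat S(t_T)-S(t_T)\le(P_T-P)f_{t_T,\gamma_T}.
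\]
Asymptotic equicontinuity gives $\hat S(t_T)-S(t_T)=(P_T-P)f^*+o_p(T^{-1/2})$.

The same argument at $t=0$ gives $\hat S_0-S_0=(P_T-P)(MY)^2+o_p(T^{-1/2})$. Applied to the minimum displayed in Appendix A, it also shows that $P_T$ satisfies Assumption \ref{a1} with probability tending to one.

\emph{Step 3: inversion.} Fix $z\in\R$ and take $t_T=t^*+2z/\sqrt T$. We have $f^*-(MY)^2=-2t^*(MX^*)\varepsilon$, which has mean zero. Steps 1 and 2 give
\[
\sqrt T\big(\hat S(t_T)-\hat S_0\big)=2t^*\|MX^*\|^2(z-\zeta_T)+o_p(1),\qquad
\zeta_T=\frac{\sqrt T\,P_T[(MX^*)\varepsilon]}{\|MX^*\|^2}.
\]
Apply Theorem \ref{formula} to $P_T$. If $t^*>0$, the left side is nonpositive exactly when $\sqrt T(\hat\beta_T-\bar\beta)\ge z$. If $t^*<0$, it is nonpositive exactly when $\sqrt T(\hat\beta_T-\bar\beta)\le z$. In either case $\sqrt T(\hat\beta_T-\bar\beta)$ has the same limit law as $\zeta_T$, and the central limit theorem completes the proof.
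\end{proof}

In the next two proofs, cells carry positive rational weights that need not sum to one, and inner products are weighted sums. Normalizing the weights changes no regression coefficient.

\begin{proof}[Proof of Theorem \ref{weak}]
We reduce from (F2). The first two steps follow the idea of Pardalos and Vavasis (1991) and Matsui (1996), in which one concave square forces many variables to be binary.

\emph{Step 1: a quadratic with one negative square.} For $(b,u,r)\in[0,1]^{3m}$, define $t_{m+1}=0$ and $t_j=(b_j+t_{j+1})/4$, so that $0\le t_j\le1/3$. Define the affine functions
\[
e=\sum_{j=1}^m16^{-j}(b_j+2u_j),\qquad
\rho_0=\sum_{j=1}^mw_jb_j-w_0,\qquad
\rho_j=u_j-t_{j+1}+\frac{1-b_j}{3}-r_j\quad(1\le j\le m).
\]
Note that $0\le e\le1/5$. Let $|\rho|$ be the Euclidean norm of $(\rho_0,\dots,\rho_m)$. The recursion gives
\[
t_1^2=\sum_{j=1}^m16^{-j}\big(b_j^2+2b_jt_{j+1}\big).
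\]
If the instance has a binary solution $b$, take $u_j=b_jt_{j+1}$ and choose $r_j\in[0,1/3]$ so that $\rho_j=0$. Then $\rho=0$ and $e=t_1^2$.

At any point of the box, $u_j\ge0$ and $u_j\ge t_{j+1}-(1-b_j)/3-|\rho|$. Averaging these two bounds with weights $1-b_j$ and $b_j$ gives $u_j\ge b_jt_{j+1}-b_j(1-b_j)/3-|\rho|$. Hence
\[
e-t_1^2\ge\frac13\sum_{j=1}^m16^{-j}b_j(1-b_j)-|\rho| .
\]
Put $w=\sum_{j\ge1}w_j$ and $\delta=16^{-m}/(24w)$. Suppose that the instance has no solution and that $|\rho|<\delta$. Rounding $b$ must then change $\sum w_jb_j$ by at least $1/2$. So some $b_j$ is at distance at least $1/(2w)$ from $\{0,1\}$, and $b_j(1-b_j)\ge1/(4w)$. We conclude that, when there is no solution, every point satisfies
\begin{equation}\label{dich}
|\rho|\ge\delta\quad\text{or}\quad e-t_1^2\ge\delta .
\end{equation}

\emph{Step 2: a product of affine functions.} For $\eta\in(0,1]$ let
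\[
A=1+\eta t_1+\eta^2e/2,\qquad B=1-\eta t_1+\eta^2e/2 .
\]
Then $A\ge1$, $0<B\le2$, and
\[
AB=1+\eta^2(e-t_1^2)+\eta^4e^2/4 .
\]
Put $n=3m$ and write $(b,u,r)=(\mathbf 1+x)/2$ with $x\in[-1,1]^n$. There is a rational $(n+1)\times(m+3)$ matrix $Q$ such that
\[
(A,B,\rho_0,\dots,\rho_m)=(x',1)\,Q .
\]
Choose an integer $H\ge1$, of polynomial binary length, that bounds the absolute row sums of $2Q'Q$ for all $\eta\in(0,1]$. Then fix
\[
\eta=\frac{\delta}{2(n+1)H},\qquad H_1=\frac{32}{\eta^4}\ge H .
\]

\emph{Step 3: the data.} The regressors are $X$, an intercept, $D$ and $W_0,\dots,W_m$. We use four groups of cells.
\begin{enumerate}
\item There are $n+1$ cells of weight one, in which $(Y,D,W_0,\dots,W_m)$ runs through the rows of $Q$. In the first $n$ of them $X\in[-1,1]$, and in the last $X=1$.
\item There are $n+1$ cells of weight one, with the rows of $-Q$ and $X=0$.
\item The matrix $\operatorname{diag}(H,H_1,H,\dots,H)-2Q'Q$ is diagonally dominant with nonnegative diagonal. It is therefore a nonnegative rational combination of matrices $dd'$, where $d$ is a coordinate vector or a sum or difference of two coordinate vectors. For each term we add cells at $d$ and $-d$, each with half its coefficient as weight, and with $X=0$.
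\item One cell of weight $8(n+1)/\eta^4$ has every variable except the intercept equal to zero.
\end{enumerate}
The intercept and $Y,D,W_0,\dots,W_m$ are mutually orthogonal, with $\|D\|^2=H_1$ and $\|W_j\|^2=H$. In particular, $\theta_0=0$ and $MY=Y$.

Suppose that $X$ has conditional means $x$ in its $n$ interval cells. Then $\ip{X}{Y}=A$, $\ip{X}{D}=B$ and $\ip{X}{W_j}=\rho_j$. Assumption \ref{a1} holds because $\|MX\|\ge\ip{X}{Y}/\|Y\|\ge H^{-1/2}$. With $\Lambda$ the total weight,
\[
\bar v(x)=n+1-\frac{|\rho|^2}{H}-\frac{B^2}{H_1}-\frac{(1+\mathbf 1'x)^2}{\Lambda}=(n+1)(1-\omega),
\]
where $\omega<1$ and
\[
0\le\omega-\frac{|\rho|^2}{(n+1)H}\le\frac{\eta^4}4 .
\]
By \eqref{Delta}, the sharp upper bound on the coefficient of $D$ is
\[
-\frac{J}{(n+1)H_1},\qquad J=\min_x\frac{AB}{1-\omega}.
\]

\emph{Step 4: the gap.} If the instance has a solution, then
\[
J\le\frac{1+\eta^4/4}{1-\eta^4/4}\le1+\eta^4 .
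\]
Otherwise apply \eqref{dich}. Where $e-t_1^2\ge\delta$, the ratio $AB/(1-\omega)$ is at least $1+\eta^2\delta\ge1+2\eta^4$. Where $|\rho|\ge\delta$, we have $\omega\ge4\eta^2$ and $AB\ge1-\eta^2$. There the ratio is at least $(1-\eta^2)(1+4\eta^2)\ge1+2\eta^4$. So $J\ge1+2\eta^4$.

All numbers in the construction have polynomial binary length, which completes the reduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Take an instance of (F3), and let $\mu$ be its maximum cut. Orient the edges and let $G$ be the signed vertex--edge incidence matrix. By the Cauchy--Schwarz inequality and convexity,
\begin{equation}\label{cut}
\max_{s,t\in[-1,1]^n}(-s'GG't)=\max_{s\in\{-1,1\}^n}|G's|^2=4\mu .
\end{equation}
Put $r=k/(8n)\le3/16$ and $\Lambda=\lceil16/\epsilon_0\rceil\ge32$.

\emph{Step 1: the data.} The variables are $X_1,X_2,Y,D$, an intercept, and a vector $W$ indexed by the edges. A \emph{block} has eight cells of weight one for each vertex $i$. In these cells, $W$ runs through the eight sign changes of the three nonzero entries of row $i$ of $G$. The cell in which $W$ equals that row is \emph{marked}. Within a block, $W$ sums to zero and $WW'$ sums to $16I$.

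Take two blocks. Let $X_j\in[-1,1]$ in the marked cells of block $j$. All other values of $X_1,X_2,Y,D$ in the blocks are zero. Add six cells of weight $n/2$, with $W=0$ and
\[
(X_1,X_2,Y,D)=\pm(1,-r,0,0),\quad\pm(0,1,-1,0),\quad\pm(-1,0,0,1).
\]
Finally, add a cell in which all these variables vanish, with a weight that brings the total to $\Lambda n$.

\emph{Step 2: partial covariances.} The intercept, $D$, $Y$ and the coordinates of $W$ are mutually orthogonal. Let $M$ partial out the intercept, $D$ and $W$, and put $\Omega_{jl}=\ip{MX_j}{MX_l}/n$. Let $s$ and $t$ be the conditional means of $X_1$ and $X_2$ in their marked cells. They can be any vectors in $[-1,1]^n$. No cell has two missing values, so
\[
\Omega_{12}=-r-\frac{s'GG't}{32n}-\frac{(\mathbf 1's)(\mathbf 1't)}{\Lambda n^2}.
\]
By \eqref{cut}, the maximum of $\Omega_{12}$ over completions is within $1/\Lambda$ of $(\mu-k)/(8n)$. It is therefore at least $\epsilon_0/16$ in the first case of (F3), and at most $-\epsilon_0/16$ in the second.

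For every completion, $\Omega_{11}\le\|X_1+D\|^2/n\le2$ and $\Omega_{22}\le\|X_2\|^2/n\le3$. For a lower bound, keep only the first two pairs of added cells, on which any function of the controls is constant. This gives, for all $\alpha\in\R^2$,
\[
\alpha'\Omega\alpha\ge(\alpha_1-r\alpha_2)^2+\alpha_2^2\ge|\alpha|^2/2 .
\]

\emph{Step 3: the coefficients.} For (a), regress $X_2$ on $X_1$ and the controls. The coefficient of $X_1$ is $\Omega_{12}/\Omega_{11}$.

For (b), regress $Y$ on $X_1$, $X_2$ and the controls. Since $\ip{X_1}{MY}=0$ and $\ip{X_2}{MY}=-n$, the coefficient of $X_1$ is $\Omega_{12}/\det\Omega$.

Both denominators lie in $(0,6]$. The sharp upper bound is thus at least $\epsilon_0/96$ in the first case of (F3), and at most $-\epsilon_0/96$ in the second.

Among the other variables, only $X_1$ has a nonzero inner product with $D$, and $\ip{X_1}{D}=-\|D\|^2$. The normal equation for $D$ shows that its coefficient equals that of $X_1$ in both regressions. This proves the claim for an exact regressor.

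\emph{Step 4: conditioning.} Normalize the weights and multiply $W$ by $\lceil\sqrt n\rceil$. This leaves the coefficients above unchanged. The second-moment matrix of the controls is now diagonal, with entries between positive absolute constants. We also have $|X_j|\le1$, and the Schur complement of the controls is $\Omega/\Lambda\succeq I/(2\Lambda)$. Block triangular factorization shows that the eigenvalues of $\E ZZ'$ lie between positive absolute constants in both regressions. Taking $c$ small enough completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Let the $n$ cells have probabilities $\pi_i$ and boxes $\mathcal B_i$. A vector $\theta$ lies in $\Theta$ exactly when some completion satisfies the normal equations, that is, when
\[
0\in\sum_{i=1}^n\pi_i\operatorname{conv}\{x(y-x'\theta):(y,x)\in\mathcal B_i\}.
\]
As in Beresteanu, Molchanov and Molinari (2011), separation turns this into
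\[
\sum_{i=1}^n\pi_ih_i(\theta,u)\ge0\quad\text{for all }u\in\R^p,\qquad
h_i(\theta,u)=\max_{(y,x)\in\mathcal B_i}(u'x)(y-x'\theta).
\]
The maximand is quadratic in $(y,x)$. Choose a maximizer on a face of smallest possible dimension. It is a stationary point on that face, and the Hessian restricted to the face is nonsingular. Indeed, a null direction would keep the value constant up to a smaller face.

By Cramer's rule there are thus at most $3^{p+1}$ candidate maximizers for each cell. Each is a rational function of $(\theta,u)$, of degree bounded in terms of $p$. The signs of a bounded number of polynomials determine which candidates exist, which are feasible, and which is best.

Over all cells this gives $O(n)$ polynomials in $2p$ variables. By (F4), their sign patterns can be listed in polynomial time. On each pattern, $\sum_i\pi_ih_i$ is a single rational function of degree $O(n)$ and polynomial binary length. The statement $h(q)\ge z$ is equivalent to
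\[
\exists\theta\ \forall u:\quad q'\theta\ge z\ \text{ and }\ \sum_{i=1}^n\pi_ih_i(\theta,u)\ge0,
\]
because $\Theta$ is the continuous image of a compact set of second-moment matrices. This sentence has polynomial length and $2p$ variables, so (F4) decides it in polynomial time.
\end{proof}

\end{document}
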